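\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Saito}{\mathrm{Saito}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reel}{Re}

\title[Brieskorn lattices and cyclic symmetry]{Brieskorn lattices, cyclic symmetry and a Frobenius structure of Douai and Sabbah}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douai and Sabbah have computed the canonical Frobenius structure of the function $\sum_iw_iu_i$ on the torus $\prod_iu_i^{w_i}=1$. We give a short proof of their theorem. A cyclic symmetry yields an automorphism of the limit mixed Hodge structure whose eigenspaces are single Jordan blocks of the monodromy, and this leaves only one possibility for M.~Saito's opposite filtration. No period integral is needed.
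\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{DS1}, A.~Douai and C.~Sabbah attach a canonical Frobenius structure to any convenient nondegenerate Laurent polynomial. In \cite{DS2} they determine it for a family of examples which generalizes the mirror of projective space studied by S.~Barannikov \cite{Bar}. The purpose of this note is to give a simpler proof of the main theorem of \cite{DS2}.

Let $n\geq2$ and let $w_0,\dots,w_n$ be positive integers with greatest common divisor~$1$. Set $\mu=\sum_iw_i$ and $\zeta=e^{2i\pi/\mu}$. The function in question is
\[
f=w_0u_0+\cdots+w_nu_n\quad\text{on}\quad U=\{u\in(\CC^*)^{n+1}\mid u_0^{w_0}\cdots u_n^{w_n}=1\}.
\]
The group $U$ is a torus with character lattice $\ZZ^{n+1}/\ZZ w$. Up to a scalar, the exponents of $u_0,\dots,u_n$ in this lattice satisfy just one linear relation, and its coefficients are positive. So they span a simplex having $0$ in its interior, and any $n$ of them are independent. Hence $f$ is convenient and nondegenerate.

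\subsection{}\label{sub:numbers}
Arrange the $\mu$ pairs $(i,\ell)$, where $0\leq i\leq n$ and $0\leq\ell<w_i$, in a sequence $(i_k,\ell_k)_{0\leq k<\mu}$ along which $\ell/w_i$ is nondecreasing, and put
\[
s(k)=\mu\ell_k/w_{i_k}\in[0,\mu[,\qquad\sigma(k)=k-s(k).
\]
Thus $\sigma(k)=k$ for $k\leq n$. We also put $s(\mu)=\mu$, so that $\sigma(\mu)=0=\sigma(0)$. The following will be obtained on the way.

\begin{theorem}[{\cite[Th.~1]{DS2}}]\label{th:spectrum}
The spectrum of $f$, counted with multiplicities, is $\sigma(0),\dots,\sigma(\mu-1)$.
\end{theorem}

\subsection{}
Index the standard basis $e_0,\dots,e_{\mu-1}$ of $\CC^\mu$ by $\ZZ/\mu\ZZ$, and define
\[
A_0e_k=\mu e_{k+1},\qquad A_\infty e_k=\sigma(k)e_k,\qquad
g(e_k,e_\ell)=\begin{cases}1&\text{if }k+\ell\equiv n\bmod\mu,\\0&\text{otherwise.}\end{cases}
\]

\begin{theorem}[{\cite[Th.~2]{DS2}}]\label{th:main}
On any germ of universal unfolding of $f$, the canonical Frobenius structure is isomorphic to the germ at $(\mu,\mu\zeta,\dots,\mu\zeta^{\mu-1})\in\CC^\mu$ of the semisimple Frobenius structure with initial data $(A_0,A_\infty,g,e_0)$.
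\end{theorem}

As in \cite{DS2}, the metric is normalized by $g(e_0,e_n)=1$. This fixes the constant factor which the choice of a primitive form leaves free.

\subsection{}
A monomial solution of Birkhoff's problem for $f$ is easy to write down. The difficulty is to show that it is the \emph{canonical} one, since M.~Saito's definition of the latter involves complex conjugation. In \cite[\S\S5, 6 and Appendix]{DS2} this is done by describing the Jordan blocks of the monodromy through asymptotic expansions of integrals over Lefschetz thimbles, by checking that these integrals give the real structure of Hodge theory, and by computing the weight filtration and the conjugate Hodge filtration. The later treatments known to us follow the same techniques \cite{Mann} or quote the result \cite{Dou2}.

We compute none of these objects. The map
\[
r(u,\tau)=(\zeta u,\zeta^{-1}\tau)
\]
preserves the function $\tau f$. Saito's filtration inherits this symmetry, and only one opposite filtration stable under the monodromy can do so (\S\S\ref{sec:saito} and~\ref{sec:real}). Two other steps also become shorter. A Wronskian replaces the reduction of monomials in the Brieskorn lattice (\S\ref{sec:GM}), and two adjunction relations give the metric without an induction on higher residue pairings (\S\ref{sec:metric}).

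The monomial forms, their differential equation and the method for finding the $V$-filtration are those of \cite[\S3]{DS2}; we derive them again, using vector fields as in \cite[\S3]{Dou2}. The rotation $u\mapsto\zeta u$ already serves in \cite[\S6]{DS2}, where it permutes the thimbles. A $\mu$-th root of the monodromy, as in our \S\ref{sec:real}, appears in \cite{GMS} and \cite[\S3]{Dou2}. Selecting an opposite filtration by an invariance property is also a known idea: see Iritani \cite{Iri} for quantum cohomology and Tu \cite{Tu} for invertible polynomials. Our contribution is to use it to identify Saito's filtration for $f$.

\section{The canonical Frobenius structure}\label{sec:review}

We recall the construction to which Theorem~\ref{th:main} refers. This section applies to every convenient nondegenerate Laurent polynomial, and it contains all that we take from the literature.

\subsection{The Brieskorn lattice}\label{sub:lattice}
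(See \cite[\S\S2, 4]{DS1} and \cite[\S1]{Sab2}.) Put $\theta=\tau^{-1}$ and
\[
G=\Omega^n(U)[\tau,\tau^{-1}]\big/(d-\tau df\wedge)\,\Omega^{n-1}(U)[\tau,\tau^{-1}].
\]
The operator $\partial_\tau-f$ on forms induces a connection $\partial_\tau=-\theta^2\partial_\theta$ on $G$, with a regular singularity at $\tau=0$. The image $G_0$ of $\Omega^n(U)[\theta]$ is a free $\CC[\theta]$-module of finite rank, stable under $\theta^2\partial_\theta$, and $G_0/\theta G_0=\Omega^n(U)/df\wedge\Omega^{n-1}(U)$.

The $V$-filtration is the unique increasing exhaustive filtration of $G$, discretely indexed by $\QQ$, by finitely generated $\CC[\tau]$-modules stable under $\tau\partial_\tau$, such that $\tau V_\beta=V_{\beta-1}$ and $N:=-(\tau\partial_\tau+\beta)$ is nilpotent on $\gr^V_\beta G$. The multiplicity of $\beta$ in the spectrum is $\dim\gr^V_\beta(G_0/\theta G_0)$. Put
\[
H=\bigoplus_{\alpha\in[0,1[}H_\alpha,\qquad H_\alpha=\gr^V_\alpha G.
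\]
For a subspace $L\subset G$, let $[L]\subset H$ be the sum of the images of $L\cap V_\alpha$ in the $H_\alpha$.

\subsection{The real structure}\label{sub:real}
Let $\cL$ be the local system of horizontal sections of $G$ on $\CC^*$. By regularity, $H_\alpha$ lifts isomorphically to the generalized eigenspace of $\tau\partial_\tau$ for the eigenvalue $-\alpha$ in $\CC\{\tau\}\otimes_{\CC[\tau]}G$. Using this lift and writing $\tau=e^x$, one identifies $H$ with the space of multivalued sections of $\cL$ by
\begin{equation}\label{eq:flat}
h\longmapsto y_h(x)=e^{x(\alpha+N)}h\qquad(h\in H_\alpha).
\end{equation}
The fibre of $G$ at $\tau$ is the $n$-th twisted de Rham cohomology group of the pair $(U,\tau f)$. The comparison theorem \cite[Th.~2.2]{Sab1} identifies $\cL$ with the local system having fibres
\begin{equation}\label{eq:betti}
H^n(U,\reel\tau f\gg0;\CC).
\end{equation}
This is the usual de Rham--Betti comparison, induced by multiplication by $e^{-\tau f}$, and it is functorial with respect to isomorphisms of pairs $(U,\tau f)$. Cohomology with real coefficients defines the real structure of $\cL$, hence that of $H$.

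\subsection{M.~Saito's lattice}\label{sub:saito}
(See \cite[Lemma~2.8]{Sai}, \cite{Sab1,Sab2} and \cite[App.~B]{DS1}.) Let $F^q=[\tau^{n-q}G_0]$. Let $W_\bullet$ be the monodromy filtration of $N$, centred at $n$ on $H_0$ and at $n+1$ on the other $H_\alpha$. These filtrations define a mixed Hodge structure on $H$, and one sets
\begin{equation}\label{eq:saito}
H^p_\Saito=\sum_q\overline{F^q}\cap W_{n+q-p}.
\end{equation}
This filtration is stable under $N$ and opposite to $F^\bullet$, that is,
\begin{equation}\label{eq:opposite}
H=[\tau^{p-1}G_0]\oplus H^p_\Saito\quad\text{for all }p\in\ZZ.
\end{equation}
A \emph{logarithmic lattice} is a finitely generated $\CC[\tau]$-module $E\subset G$, stable under $\tau\partial_\tau$, with $E[\tau^{-1}]=G$. There is exactly one such lattice satisfying $[\tau^pE]=H^p_\Saito$ for all $p$. We denote it by $E_\can$.

\subsection{The initial data}\label{sub:data}
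(See \cite[\S\S3, 4.d]{DS1}, and \cite[\S3.3]{Dou1} for a summary.) The space $E_\can\cap G_0$ maps isomorphically to $G_0/\theta G_0$, and on it $\theta^2\partial_\theta=R_0+\theta R_\infty$ for two endomorphisms $R_0,R_\infty$. Duality equips it with a nondegenerate symmetric form $g_\can$, for which
\begin{equation}\label{eq:adjoint}
R_0^*=R_0,\qquad R_\infty+R_\infty^*=n\,\Id.
\end{equation}
The canonical primitive form is the class of an invariant volume form $\omega_0$ on $U$. It identifies the tangent space at the origin of the base of a universal unfolding with $E_\can\cap G_0$. The unit becomes $\omega_0$, the metric becomes $g_\can$, and, if $\mathfrak E$ is the Euler field, $\mathfrak E\star{}$ and $\Id-\nabla\mathfrak E$ become $R_0$ and $R_\infty$.

If $R_0$ has simple eigenvalues, these are the canonical coordinates of the origin, and the germ of Frobenius manifold is determined up to isomorphism by its initial data $(R_0,R_\infty,g_\can,\omega_0)$ \cite[Main Theorem, p.~188]{Dub}.

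\section{The Gauss-Manin system in a monomial basis}\label{sec:GM}

For $0\leq k\leq\mu$, put
\[
\omega_k=u_{i_0}u_{i_1}\cdots u_{i_{k-1}}\,\omega_0.
\]
This monomial has degree $k$ and, for $k<\mu$, it contains $u_{i_k}$ exactly $\ell_k$ times. Moreover $\omega_\mu=\omega_0$ on $U$.

\begin{proposition}\label{prop:basis}
The classes of $\omega_0,\dots,\omega_{\mu-1}$ are a $\CC[\theta]$-basis of $G_0$, and
\begin{equation}\label{eq:birkhoff}
\theta^2\partial_\theta\,\omega_k=\mu\,\omega_{k+1}+\sigma(k)\,\theta\,\omega_k\qquad(0\leq k<\mu).
\end{equation}
\end{proposition}

\begin{proof}
The invariant vector fields
\[
\xi_j=\frac{\mu}{w_j}\,u_j\partial_{u_j}-\sum_iu_i\partial_{u_i}\qquad(0\leq j\leq n)
\]
are tangent to $U$ and span its tangent bundle, and $\xi_jf=\mu u_j-f$. Since $\iota_{\xi_j}\omega_0$ is closed, applying $\theta d-df\wedge{}$ to $\varphi\,\iota_{\xi_j}\omega_0$ gives
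\[
(\mu u_j-f)\,\varphi\,\omega_0=\theta\,(\xi_j\varphi)\,\omega_0\quad\text{in }G.
\]
Take $j=i_k$ and $\varphi=\omega_k/\omega_0$. Then $\xi_j\varphi=(s(k)-k)\varphi$, and we get \eqref{eq:birkhoff}.

The functions $\xi_jf$ generate the same ideal as the $u_j-u_0$. The Jacobian ring is therefore $\CC[u_0]/(u_0^\mu-1)$, and $\omega_k\equiv u_0^k\omega_0$ modulo $\theta G_0$. So $G_0$ has rank $\mu$, and the determinant $\delta\in\CC[\theta]$ of $(\omega_0,\dots,\omega_{\mu-1})$ in a basis of $G_0$ satisfies $\delta(0)\neq0$. Let $B(\theta)$ be the polynomial matrix of $\theta^2\partial_\theta$ in that basis. By \eqref{eq:birkhoff} and Liouville's formula,
\[
\theta^2\,\delta'/\delta=\tr(A_0+\theta A_\infty-B).
\]
The right side is a polynomial, so $\delta$ has no root in $\CC^*$ either. Hence $\delta$ is a nonzero constant.
\end{proof}

The elements $\tau^j\omega_k$ ($j\in\ZZ$, $0\leq k<\mu$) thus form a $\CC$-basis of $G$. Give $\tau^j\omega_k$ the \emph{order} $\sigma(k)-j$.

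\begin{lemma}\label{lem:V}
The space $V_\beta$ is spanned by the basis elements of order $\leq\beta$.
\end{lemma}

\begin{proof}
These spans are finitely generated over $\CC[\tau]$, and $\tau$ lowers the order by~$1$. Equation \eqref{eq:birkhoff} reads
\begin{equation}\label{eq:euler}
-(\tau\partial_\tau+\sigma(k)-j)\,\tau^j\omega_k=\mu\,\tau^{j+1}\omega_{k+1}.
\end{equation}
The order of $\tau^{j+1}\omega_{k+1}$ is that of $\tau^j\omega_k$ minus $s(k+1)-s(k)$. This difference is $\geq0$, and it is $>0$ for $k=\mu-1$. So the spans are stable under $\tau\partial_\tau$, and $\tau\partial_\tau+\beta$ is nilpotent on the graded piece of index $\beta$. These properties characterize $V_\bullet$.
\end{proof}

Since $G_0$ and $\theta G_0$ are spanned by the $\tau^j\omega_k$ with $j\leq0$ and $j<0$ respectively, Theorem~\ref{th:spectrum} follows.

Let $p_k$ be the integral part of $\sigma(k)$, and let $h_k$ be the class of $\tau^{p_k}\omega_k$ in $H_{\sigma(k)-p_k}$. By Lemma~\ref{lem:V} and \eqref{eq:euler}, the $h_k$ ($0\leq k<\mu$) are a basis of $H$, and
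\begin{equation}\label{eq:N}
Nh_k=\begin{cases}\mu\,h_{k+1}&\text{if }s(k+1)=s(k),\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case $p_{k+1}=p_k+1$. By \eqref{eq:euler} again,
\[
E:=\bigoplus_{0\leq k<\mu}\CC[\tau]\,\omega_k
\]
is a logarithmic lattice. As $V_\alpha$, $\tau^pG_0$ and $\tau^pE$ are spanned by subsets of one basis,
\begin{equation}\label{eq:filtrations}
[\tau^pG_0]=\langle h_k\mid p_k\leq p\rangle,\qquad[\tau^pE]=\langle h_k\mid p_k\geq p\rangle.
\end{equation}

\section{Duality and the metric}\label{sec:metric}

\begin{lemma}\label{lem:metric}
Any bilinear form $b$ on $\CC^\mu$ for which $A_0^*=A_0$ and $A_\infty+A_\infty^*=n\,\Id$ is a multiple of $g$.
\end{lemma}

\begin{proof}
We first check that $\sigma(k)\neq0$ for $0<k<\mu$. Let $a_i$ be the exponent of $u_i$ in $u_{i_0}\cdots u_{i_{k-1}}$. Either $a_i=w_i$, or the pair $(i,a_i)$ has index at least $k$ in the sequence of \S\ref{sub:numbers}. In both cases $\mu a_i/w_i\geq s(k)$. Hence
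\[
\sigma(k)=\sum_i\bigl(a_i-w_i\,s(k)/\mu\bigr)
\]
is a sum of nonnegative terms. If it vanishes, every $w_is(k)/\mu$ is an integer. As $\gcd(w_0,\dots,w_n)=1$, so is $s(k)/\mu$. Then $s(k)=0$, and $k=\sigma(k)+s(k)=0$.

Now $A_0^*=A_0$ says that $b(e_k,e_\ell)$ depends only on $k+\ell$ modulo $\mu$. Since $\sigma(n)=n$, the second relation gives $\sigma(k)\,b(e_n,e_k)=0$. So $b(e_n,e_k)=0$ for $0<k<\mu$, and $b=b(e_n,e_0)\,g$.
\end{proof}

\section{M.~Saito's filtration and proof of Theorem~\ref{th:main}}\label{sec:saito}

\begin{proposition}\label{prop:canonical}
We have $E_\can=E$.
\end{proposition}

Define an automorphism $\gamma$ of $H$ by
\[
\gamma h_k=e^{2i\pi s(k)/\mu}\,h_k.
\]
By \eqref{eq:N} it commutes with $N$. We postpone to \S\ref{sec:real} the proof of the following fact.

\begin{lemma}\label{lem:real}
The automorphism $\gamma$ commutes with complex conjugation.
\end{lemma}

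\begin{proof}[Proof of Proposition~\ref{prop:canonical}]
The automorphism $\gamma$ preserves each $H_\alpha$ and commutes with $N$, so it preserves $W_\bullet$. It preserves $F^\bullet$ by \eqref{eq:filtrations}, and therefore $\overline{F^\bullet}$ by Lemma~\ref{lem:real}. By \eqref{eq:saito}, it preserves $H^p_\Saito$. Both summands in \eqref{eq:opposite} thus split along the eigenspaces of $\gamma$.

Since $0\leq s(k)<\mu$, such an eigenspace is $B=\langle h_a,h_{a+1},\dots,h_b\rangle$, where $[a,b]$ is a maximal interval on which $s$ is constant. By \eqref{eq:N}, $N$ acts on $B$ as a single Jordan block. The $N$-stable subspaces of $B$ are therefore the final segments $\langle h_c,\dots,h_b\rangle$, where $a\leq c\leq b+1$. As $p_k$ increases with $k$ on $[a,b]$, the space $B\cap[\tau^{p-1}G_0]$ is the initial segment defined by $p_k<p$. Its $N$-stable complement $B\cap H^p_\Saito$ can only be the final segment defined by $p_k\geq p$.

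Summing over the eigenspaces and using \eqref{eq:filtrations}, we find $H^p_\Saito=[\tau^pE]$ for all~$p$. This is the property which defines $E_\can$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{prop:basis} and~\ref{prop:canonical}, $E_\can\cap G_0$ has the basis $\omega_0,\dots,\omega_{\mu-1}$. Identify it with $\CC^\mu$ by $\omega_k\mapsto e_k$. Then \eqref{eq:birkhoff} gives $R_0=A_0$ and $R_\infty=A_\infty$. By \eqref{eq:adjoint} and Lemma~\ref{lem:metric}, the nondegenerate form $g_\can$ is a nonzero multiple of $g$, and it equals $g$ once normalized. The eigenvalues $\mu\zeta^k$ of $A_0$ are simple, so \S\ref{sub:data} concludes the proof.
\end{proof}

\section{The cyclic symmetry and proof of Lemma~\ref{lem:real}}\label{sec:real}

The point $(\zeta,\dots,\zeta)$ belongs to $U$, because $\sum_iw_i=\mu$. So $r(u,\tau)=(\zeta u,\zeta^{-1}\tau)$ is an automorphism of $U\times\CC^*$ which fixes both $\tau f$ and $\omega_0$. Pulling back forms by $r$ gives an automorphism $\rho$ of $G$, which commutes with $\tau\partial_\tau$ and satisfies
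\[
\rho(\tau^j\omega_k)=\zeta^{k-j}\,\tau^j\omega_k.
\]
On $H$ we get $\rho h_k=\zeta^{k-p_k}h_k$. If $h_k\in H_\alpha$, then $k-p_k=s(k)+\alpha$. Hence
\begin{equation}\label{eq:gamma}
\gamma=e^{-2i\pi\alpha/\mu}\rho\quad\text{on }H_\alpha.
\end{equation}

Lift $r$ to $(u,x)\mapsto(\zeta u,\,x-2i\pi/\mu)$, where $\tau=e^x$. Pulling back by this lift gives an automorphism $R$ of the space $H$ of multivalued sections of $\cL$. We describe it on both sides of the comparison isomorphism.

On the Betti side \eqref{eq:betti}, the functoriality recalled in \S\ref{sub:real} shows that $R$ is induced by the homeomorphisms of pairs
\[
(U,\reel\tau f>C)\longrightarrow(U,\reel\zeta^{-1}\tau f>C),\qquad u\longmapsto\zeta u.
\]
These preserve cohomology with real coefficients, so $R$ is real.

On the de Rham side, the pull-back of the section $y_h$ of \eqref{eq:flat} is
\[
e^{(x-2i\pi/\mu)(\alpha+N)}\rho h=y_{h'}(x),\qquad h'=e^{-2i\pi(\alpha+N)/\mu}\rho h.
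\]
In view of \eqref{eq:gamma}, this says that
\[
R=\gamma\cdot e^{-2i\pi N/\mu}.
\]
The first factor is semisimple, the second is unipotent, and they commute. So $\gamma$ is the semisimple part of the real automorphism $R$. By uniqueness of the Jordan decomposition, $\gamma$ is real.\qed

\begin{remark}
Lemma~\ref{lem:real} does not depend on the normalization of \eqref{eq:flat}. Composing this identification with an automorphism which is a polynomial in $N$ on each $H_\alpha$ (a change of branch of the logarithm, or a Gamma factor) has no effect, since such an automorphism commutes with $\gamma$.
\end{remark}

\begin{remark}
As $\gamma$ is real, conjugation exchanges its eigenspaces for the eigenvalues $e^{\pm2i\pi s/\mu}$. This recovers \cite[Lemma~5.3]{DS2}, the statement for which the integrals over thimbles are introduced there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar} S.~Barannikov, \emph{Semi-infinite Hodge structures and mirror symmetry for projective spaces}, arXiv:math/0010157.

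\bibitem{Dou1} A.~Douai, \emph{A canonical Frobenius structure}, Math. Z. \textbf{261} (2009), 625--648; arXiv:0709.0186.

\bibitem{Dou2} A.~Douai, \emph{Examples of limits of Frobenius (type) structures: the singularity case}, arXiv:0806.2011.

\bibitem{DS1} A.~Douai and C.~Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier \textbf{53} (2003), 1055--1116.

\bibitem{DS2} A.~Douai and C.~Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius structures (II)}, in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 1--18; arXiv:math/0211353.

\bibitem{Dub} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{GMS} I.~de~Gregorio, D.~Mond and C.~Sevenheck, \emph{Linear free divisors and Frobenius manifolds}, Compos. Math. \textbf{145} (2009), 1305--1350.

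\bibitem{Iri} H.~Iritani, \emph{Ruan's conjecture and integral structures in quantum cohomology}, arXiv:0809.2749.

\bibitem{Mann} E.~Mann, \emph{Orbifold quantum cohomology of weighted projective spaces}, J. Algebraic Geom. \textbf{17} (2008), 137--166.

\bibitem{Sab1} C.~Sabbah, \emph{Monodromy at infinity and Fourier transform}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 643--685.

\bibitem{Sab2} C.~Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math. \textbf{63} (2006), 173--226; arXiv:math/9805077.

\bibitem{Sai} M.~Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier \textbf{39} (1989), 27--72.

\bibitem{Tu} J.~Tu, \emph{Categorical Saito theory, II: Landau-Ginzburg orbifolds}, arXiv:1910.00037.

\end{thebibliography}

\end{document}
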